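# Dynamical Casimir effect in a three-dimensional cavity: exact spectrum for uniform contraction and absence of radiation-free motion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Particle creation is studied non-perturbatively in an ideal cylindrical cavity closed by a moving mirror. For uniform contraction at any speed, the Bogolubov coefficients of the scalar and electromagnetic fields are found as finite sums of Lommel functions. The known one-dimensional spectrum is the limit of zero transverse momentum. Its periodic zeros disappear at every nonzero transverse momentum, and the residual amplitude is calculated. No other law of motion can restore complete cancellation: every nontrivial motion of finite duration creates particles at all transverse momenta outside a sparse discrete set. For parallel plates we derive an explicit lower bound on the number of created particles, which depends only on the initial and final separations and on the duration of the motion.

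## I. Introduction

The creation of particles by the moving walls of a cavity, known as the dynamical Casimir effect (DCE), has been studied for more than fifty years [1,2]. Most exact results concern a massless field in one dimension, where conformal invariance reduces the problem to Moore's functional equation. New solutions of that equation are still being found [3,4].

The basic example is a mirror that moves uniformly for a finite time [1,5,6]. Fedotov, Lozovik, Narozhny and Petrosyan [7] obtained its spectrum in closed form. They showed that the spectrum is periodic in the logarithm of the compression ratio and vanishes when this ratio is an integer power of the Doppler factor. Large families of such radiation-free motions, now called shortcuts to adiabaticity, were constructed by Del Grosso, Lombardo, Mazzitelli and Villar [8].

Much less is known in three dimensions, where the transverse momentum acts as a mass. The authors of Ref. [7] pointed out that their method fails there. Bessel-function modes for a mirror in permanent uniform motion are known [9], but matching them to static cavities leaves an infinite series of overlap integrals. Particle creation has been treated mainly by approximate or numerical methods [2,10]. It was noted in Ref. [8] that shortcuts designed for separate modes do not in general combine into a shortcut for the whole field. This does not prove that none exists. Indeed, certain homogeneous backgrounds of infinite duration leave all momenta unexcited [11].

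We obtain three results which, to our knowledge, are new:

1. The exact three-dimensional spectrum for uniform contraction, Eq. (17). It contains the main result of Ref. [7] as a limit.
2. A proof that no nontrivial motion of finite duration is radiation-free for all transverse modes, with the count (23) of possible exceptions.
3. The lower bound (26) on particle creation between parallel plates, valid for all laws of motion.

Section II fixes the notation and establishes analyticity in the transverse momentum. The modes of a uniformly contracting cavity are constructed in Section III, and the spectrum is calculated in Section IV. Arbitrary motion is treated in Section V, and Section VI contains the discussion. Two longer arguments are given in the Appendices. We set $\hbar=c=1$.

## II. Transverse modes and other preliminaries

Consider a cylinder with cross-section $\Sigma$, closed by mirrors at $x=0$ and $x=l(t)>0$. We assume that $l=l_i$ for $t\le0$, that $l=l_f$ for $t\ge T$, and that $l$ is Lipschitz with $\sup|\dot l|<1$.

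A massless scalar field vanishing on the walls can be expanded in Dirichlet eigenfunctions of $\Sigma$. The component with eigenvalue $z=m^2$ obeys

$$
(\partial_t^2-\partial_x^2+z)\phi=0,\qquad \phi(t,0)=\phi(t,l(t))=0. \tag{1}
$$

For infinite parallel plates, $m=|\mathbf k_\perp|$ is continuous. The TE modes of the electromagnetic field also obey (1), with $m^2$ a nonzero Neumann eigenvalue of $\Sigma$. The TM modes obey the same equation, with Dirichlet eigenvalues $m^2$ and with a Neumann condition in the rest frame of each mirror [12].

For an initial mode $n'$ and a final mode $n$ we write

$$
k=\frac{\pi n'}{l_i},\qquad q=\frac{\pi n}{l_f},\qquad \omega^2=k^2+z,\qquad \Omega^2=q^2+z. \tag{2}
$$

Let $Q_n$ and $P_n$ be the coefficients of $\phi$ and $\partial_t\phi$ in the basis $\sqrt{2/l}\,\sin(\pi nx/l)$. The evolution is linear:

$$
\begin{pmatrix}Q_n(T)\\P_n(T)\end{pmatrix}
=\sum_{n'}\begin{pmatrix}A&B\\C&D\end{pmatrix}_{nn'}
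\begin{pmatrix}Q_{n'}(0)\\P_{n'}(0)\end{pmatrix}. \tag{3}
$$

Hence $a_n^{out}=\sum_{n'}(U_{nn'}a_{n'}^{in}+V_{nn'}a_{n'}^{in\dagger})$, where, with indices suppressed,

$$
U=\frac{\Omega A+\omega D+i(C-\Omega\omega B)}{2\sqrt{\Omega\omega}},\qquad
V=\frac{\Omega A-\omega D+i(C+\Omega\omega B)}{2\sqrt{\Omega\omega}}. \tag{4}
$$

The number of particles created from the vacuum in mode $n$ is $N_n(m)=\sum_{n'}|V_{nn'}|^2$. Conservation of the Wronskian and Parseval's identity give, for every $z$,

$$
\sum_n(AD-BC)_{nn'}=1. \tag{5}
$$

For $z\ge0$ this is the relation $\sum_n(|U_{nn'}|^2-|V_{nn'}|^2)=1$.

We will also need complex $z$. As in the work of Dittrich and Duclos [13], we start from the massless problem. Define Moore's function by $R(s)=s/l_i$ for $s\le l_i$ and $R(t+l(t))=R(t-l(t))+2$. It is increasing and locally bi-Lipschitz. The map $t\pm x\to R(t\pm x)$ takes the cavity to a static strip and preserves the massless retarded Green function $G_0$.

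In a static strip the images of a source alternate in sign. Therefore $G_0$ takes only the values $0,\pm\frac12$, and it vanishes outside the forward light cone. The series in powers of $z$ for the Green function of (1) is then dominated term by term by the corresponding free-space series. Thus

$$
|G_z|\le\tfrac12 I_0(|z|^{1/2}\sigma)\le\tfrac12e^{|z|^{1/2}\sigma}, \tag{6}
$$

where $\sigma$ is the proper time between the two points.

Take the Cauchy data $(c_1\sin kx,\,c_2\sin kx)$ at $t=0$. The massless solution $\phi_0$ is a standing wave in the static strip, so $|\phi_0|\le|c_1|+|c_2|/k$. We iterate $\phi=\phi_0-zG_0*\phi$, using $\int|G_0(t,x;s,y)|\,dy\le t-s$. This shows that $\phi$ is continuous in $(t,x)$, is entire in $z$, and satisfies

$$
|\phi(t,x)|\le(|c_1|+|c_2|/k)\cosh(|z|^{1/2}t). \tag{7}
$$

Since $R$ is locally bi-Lipschitz, the massless evolution on $[0,T]$ is bounded in the energy norm. Duhamel's formula therefore controls $\partial_t\phi$ as well. We conclude that $A,B,C,D$ are entire functions of $z$, real for real $z$, with

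$$
|A|,|B|,|C|,|D|\le \mathrm{const}\,(1+|z|)\,e^{T|z|^{1/2}}. \tag{8}
$$

## III. Exact modes of a uniformly contracting cavity

Let $l(t)=l_i-vt$ for $0<t<T$, and let $m>0$. Introduce

$$
d=\frac{1+v}{1-v},\qquad h=\frac{2l_i}{d-1},\qquad \rho=\frac{l_f}{l_i}=d^{-K-\vartheta},
$$

where $K\ge0$ is an integer and $0<\vartheta\le1$. We label points by null coordinates $X=(X^+,X^-)$, with $X^\pm=t-l_i/v\pm x$. The moving mirror lies on the line $X^-=dX^+$ and starts at $(-h,-hd)$.

Plane waves can be written as

$$
e_\lambda(Z)=\exp\left[-\frac i2\left(\lambda Z^-+\frac z\lambda Z^+\right)\right]. \tag{9}
$$

The values $\lambda=\omega\pm k$, whose product is $z$, correspond to frequency $\omega$ and momentum $\pm k$.

Our building block is the part of the Laurent series of $e_\lambda$ with negative powers of $\lambda$, cut off at the front $Z^+=0$:

$$
E_\lambda(Z)=\theta(Z^+)\oint\frac{d\mu}{2\pi i}\,\frac{e_\mu(Z)}{\lambda-\mu}
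=\theta(Z^+)\sum_{r\ge1}\left(-\frac{im}{\lambda}\sqrt{\frac{Z^+}{Z^-}}\right)^{r}J_r(m\sigma). \tag{10}
$$

Here $\sigma^2=Z^+Z^-$, and the contour is a small circle around $\mu=0$. The series equals $-i\,\mathsf U_1-\mathsf U_2$, where $\mathsf U_r(zZ^+/\lambda,\,m\sigma)$ are Lommel functions of two variables. Such waves are familiar from Moshinsky's shutter problem [14].

The contour integral is a superposition of plane waves and vanishes at $Z^+=0$. Hence $E_\lambda$ is a continuous solution of the Klein–Gordon equation, in the weak sense across the front. The symmetries of (9) give

$$
\begin{gathered}
E_{\lambda/d}(Z^+,Z^-)=E_\lambda(dZ^+,Z^-/d),\\
E_\lambda(Z^+,Z^-)+E_{z/\lambda}(Z^-,Z^+)+J_0(m\sigma)=e_\lambda(Z)\qquad(Z^\pm\ge0).
\end{gathered} \tag{11}
$$

The second identity splits the Laurent series into its negative, positive and zero powers.

We now continue the initial mode $w=e^{-i\omega t}\sin kx$ to $t>0$. Put $Y_j=(-hd^{-j},-hd^{j+1})$ and

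$$
\psi_j(X)=\frac{i(-1)^{n'}}2\sum_{\epsilon'=\pm}\sum_{a=0,1}\epsilon'(-1)^a\,E_{d^{-j-a}(\omega+\epsilon'k)}(X-Y_j). \tag{12}
$$

For $|x|\le l(t)$ and $0\le t\le T$ we have $X^+\le-h\rho$, so $\psi_j$ vanishes there when $j>K$. The required solution is

$$
\phi(t,x)=w(t,x)+\sum_{j=0}^{K}\left[\psi_j(t,x)-\psi_j(t,-x)\right]. \tag{13}
$$

To verify this, note first that (13) is odd in $x$. It has the correct Cauchy data, because every $\psi_j$ vanishes near the segment $t=0$, $|x|<l_i$.

It remains to check the moving mirror. By (11), $\psi_j(X)=\psi_0(d^jX^+,d^{-j}X^-)$. On the mirror this gives $\psi_j(t,-x)=\psi_{j+1}(t,x)$, so (13) reduces to $w+\psi_0$. There $Z=X-Y_0$ satisfies $Z^-=dZ^+\ge0$, and (11) yields

$$
E_{\omega\pm k}(Z)+E_{(\omega\mp k)/d}(Z)=e_{\omega\pm k}(Z)-J_0(m\sigma).
$$

Substitution in (12) gives $\psi_0=-w$, as required.

## IV. Particle creation at uniform contraction

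The field and its time derivative are continuous when the mirror stops. Let $u=e^{-i\Omega(t-T)}\sin qx$ and $W[f,g]=f\partial_tg-g\partial_tf$. Equation (4) is equivalent to

$$
I(\Omega)=\int_0^{l_f}W[u,\phi]\Big|_{t=T}dx,\qquad
V_{nn'}=\frac{iI(\Omega)^*}{\sqrt{\Omega\omega l_il_f}},\qquad
U_{nn'}=\frac{iI(-\Omega)}{\sqrt{\Omega\omega l_il_f}}. \tag{14}
$$

The integral can be evaluated exactly. For two plane waves,

$$
W[e_\nu,e_\mu]=\partial_x\left(\frac{\nu-\mu}{\nu+\mu}\,e_\nu e_\mu\right).
$$

We insert this in (10) and use

$$
\frac{\nu-\mu}{(\nu+\mu)(\lambda-\mu)}
=\frac{\nu-\lambda}{\nu+\lambda}\left(\frac1{\lambda-\mu}+\frac1{\nu+\mu}\right)+\frac1{\nu+\mu}.
$$

The result is

$$
W[e_\nu,E_\lambda]=\partial_x\left[e_\nu(\mathcal K-E_{-\nu})\right],\qquad
\mathcal K(\nu,\lambda;Z)=\frac{\nu-\lambda}{\nu+\lambda}\left[E_\lambda(Z)-E_{-\nu}(Z)\right]. \tag{15}
$$

This primitive is continuous at the front, and the singularity at $\nu=-\lambda$ is removable. The term $e_\nu E_{-\nu}$ does not depend on $\lambda$, so it drops out of the sum over $a$ in (12).

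Because $u$ is odd in $x$, the $j$th term of (13) contributes $\int_{-l_f}^{l_f}W[u,\psi_j]\,dx$. At both endpoints, each of the two exponentials in $u$ equals $(-1)^n$. Rescaling the two components of $X-Y_j$ by $d^{j}$ and $d^{-j}$, as in (11), takes the right and left endpoints to $Z_j$ and $Z_{j+1}$, where

$$
Z_j=\left(h(1-\rho d^{\,j}),\ hd(1-\rho d^{-j})\right). \tag{16}
$$

Adding the elementary contribution of $w$, we obtain

$$
\boxed{\begin{aligned}
I(\Omega)={}&-i(-1)^n\frac{q\sin kl_f}{\Omega+\omega}\,e^{-i\omega T}\\
&+\frac{(-1)^{n+n'}}4\sum_{j=0}^K\ \sum_{a,b=0,1}\ \sum_{\epsilon,\epsilon'=\pm}
\epsilon\epsilon'(-1)^{a+b}\,
\mathcal K\!\left(d^{\,j}(\Omega+\epsilon q),\,d^{-a}(\omega+\epsilon'k);\,Z_{j+b}\right).
\end{aligned}} \tag{17}
$$

Equations (14) and (17) are our first main result. They give the Bogolubov coefficients and the spectrum $N_n(m)=\sum_{n'}|I|^2/(\Omega\omega l_il_f)$ for any speed, compression ratio and cross-section.

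The TM modes require only minor changes. Replace the sines in $w$ and $u$ by cosines, replace $i\epsilon'$ by $-1$ in the coefficient in (12), and take a plus sign inside the brackets in (13). The solution is then even in $x$. The reflection in the moving mirror is $(X^+,X^-)\to(X^-/d,dX^+)$. By (11), it leaves $w+\psi_0$ invariant near the mirror and exchanges $\psi_j(t,-x)$ with $\psi_{j+1}(t,x)$. Both Neumann conditions therefore hold. In (17), the factor $q$ in the first term becomes $k$, and the weight $\epsilon\epsilon'$ becomes $-1$. The indices now start from zero, and each zero index contributes a factor $1/\sqrt2$ to $U$ and $V$.

We return to the Dirichlet problem. Two limits of (17) are evaluated in Appendix A. For $m\to0$ we find

$$
V^{(0)}_{nn'}=\frac{i(-1)^{n+n'}(d-1)\sqrt{nn'}}{2\pi(nd^\vartheta+n')(n+n'd^{1-\vartheta})}
\left\{e^{-2\pi in\frac{d^\vartheta-1}{d-1}}-e^{-2\pi in'\frac{d^{1-\vartheta}-1}{d-1}}\right\}. \tag{18}
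$$

This is exactly the formula of Ref. [7], which was derived there by a different method. It vanishes at $\vartheta=1$, that is, for $\rho=d^{-1},d^{-2},\dots$

Now fix $m>0$ and let $n,n'\to\infty$ with $n/n'$ bounded above and below. Then $V_{nn'}=V^{(0)}_{nn'}+O(n^{-2})$. At the zeros of (18), the leading term is

$$
V_{nn'}=(-1)^{n+n'}\frac{m^2\,(l_i^2-l_f^2)}{4\pi^2(n+n')\sqrt{nn'}}+O(n^{-3}),\qquad \vartheta=1. \tag{19}
$$

Thus $V_{nn}\ne0$ for large $n$ when $\vartheta=1$. If $\vartheta<1$, the step $n'\to n'+1$ multiplies the second exponential in (18) by a fixed phase different from unity. At least one of $V_{nn}$ and $V_{n,n+1}$ is then of exact order $1/n$.

Hence, *for every speed, every compression ratio and every $m>0$, uniform contraction creates particles in all sufficiently high longitudinal modes.* Dispersion changes the relative phase of the pairs emitted at the start and at the stop of the mirror, so the two amplitudes no longer cancel.

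## V. Particle creation for an arbitrary law of motion

One might try to compensate for dispersion by a more elaborate motion. Let $l(t)$ therefore be any law allowed in Section II. For $q\ne k$ define

$$
F_{nn'}(z)=C^2-\Omega^2\omega^2B^2+\operatorname{sgn}(q-k)\,(\Omega^2A^2-\omega^2D^2). \tag{20}
$$

For $q=k$ put $F_{nn'}=k^2(A-D)^2+(C+\omega^2B)^2$. Only squares of the frequencies enter, so these functions are entire. By (8), they are bounded by a polynomial times $e^{2T|z|^{1/2}}$. By (4), $V_{nn'}(m)=0$ implies $F_{nn'}(m^2)=0$.

The function (20) obeys two opposite inequalities. In the physical region it equals $4\Omega\omega(\operatorname{Im}U\operatorname{Im}V\pm\operatorname{Re}U\operatorname{Re}V)$, so

$$
|F_{nn'}(z)|\le4\Omega\omega\,|U_{nn'}V_{nn'}|,\qquad z\ge0. \tag{21}
$$

For $z$ strictly between $-k^2$ and $-q^2$, the quantities $\omega^2$ and $\Omega^2$ have opposite signs. There $F$ is a sum of squares:

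$$
F_{nn'}=C^2+|\Omega\omega|^2B^2+|\Omega|^2A^2+|\omega|^2D^2\ \ge\ 2|\Omega\omega|\,|AD-BC|. \tag{22}
$$

Fix $n$ and suppose that $F_{nn'}\equiv0$ for all $n'$. By (22) and analyticity, every block in the $n$th row of (3) with $k\ne q$ vanishes identically. The evolution is invertible, so the row cannot vanish entirely. There must therefore be a block with $k=q$, and it satisfies $A=D$ and $C=-\omega^2B$ for all $z$. We prove in Appendix B that this happens only when the mirror stays at rest.

For a moving mirror, then, some $F_{nn'}$ is not identically zero. Apply Jensen's formula to it on the circle $|z|=e^2M^2$. On this circle $\ln|F|\le2eTM+O(\ln M)$, and each zero in $|z|\le M^2$ contributes at least $2$. This gives our second main result: *for every nonconstant law of motion, including those with $l_f=l_i$, and for every $n$,*

$$
\boxed{\ \#\{m\in[0,M]:\ N_n(m)=0\}\le eTM+O(\ln M).\ } \tag{23}
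$$

Between parallel plates, every longitudinal mode is thus populated for all $|\mathbf k_\perp|$ outside a discrete set.

In a closed cavity, the number of transverse modes with $m\le M$ grows as $|\Sigma|M^2/4\pi$. Suppose their multiplicities are $o(M)$. Then, by (23), *for each $n$ the fraction of transverse modes left empty tends to zero.* The multiplicity condition follows from the two-term Weyl law with remainder $o(M)$. That law holds for rectangles, and for every smooth cross-section whose periodic billiard orbits have measure zero [15], the disc included. No such cavity admits a radiation-free motion of the mirror, for either the scalar or the electromagnetic field.

The same inequalities also limit how small the effect can be. For parallel plates, the number of particles created per unit area is

$$
\mathcal N=\frac1{2\pi}\int_0^\infty N(m)\,m\,dm,\qquad N(m)=\sum_nN_n(m).
$$

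Let $l_i\ne l_f$, and choose any $\kappa$ with

$$
k_-=\frac{\pi}{\max(l_i,l_f)}<\kappa<k_+=\frac{\pi}{\min(l_i,l_f)}.
$$

Time reversal exchanges $n\leftrightarrow n'$, $\Omega\leftrightarrow\omega$ and $A\leftrightarrow D$, so it leaves $N(m)$ unchanged. We may therefore take $l_i>l_f$. We may also assume $\mathcal N<\infty$, since otherwise there is nothing to bound.

Introduce the average

$$
\langle g\rangle=\frac{2\kappa}\pi\int_0^\infty\frac{g(m)\,dm}{m^2+\kappa^2},
\qquad\text{for which}\quad \langle\ln(m^2+p^2)\rangle=2\ln(\kappa+p)\quad(p\ge0).
$$

Put $y=\mathcal N/\kappa^2$. Concavity of the logarithm gives

$$
e^{\langle\ln N\rangle}\le\frac{\langle Nm(m^2+\kappa^2)\rangle}{4\kappa^3}=y,\qquad
e^{\langle\ln(1+N)\rangle}\le2\left\langle\frac{(1+N)\,m}{\sqrt{m^2+\kappa^2}}\right\rangle\le2(1+4y). \tag{24}
$$

Also, (5) and the Cauchy–Schwarz inequality give $\sum_n|U_{n1}V_{n1}|\le S$, where $S=\sqrt{N(1+N)}$.

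We use the following standard theorem [16]. If $f(m)$ is an even entire function of exponential type at most $\tau$, and $\langle\ln^+|f|\rangle<\infty$, then

$$
\ln|f(i\kappa)|\le\tau\kappa+\langle\ln|f|\rangle .
$$

By (21) and (24), it applies to $f(m)=F_{n1}(m^2)$ with $\tau=2T$. For $n'=1$ we have $k=k_-$ and $q\ge k_+$, so (22) holds at $z=-\kappa^2$ for every $n$. Estimating the left side by (22) and the right side by (21), we get

$$
\sqrt{\frac{(\kappa-k_-)(q-\kappa)}{(\kappa+k_-)(q+\kappa)}}\ \big|(AD-BC)_{n1}\big|_{z=-\kappa^2}
\le2e^{2\kappa T}\,e^{\langle\ln|U_{n1}V_{n1}|\rangle}.
$$

Now sum over $n$. On the left, the square root is smallest at $q=k_+$, and we use (5). On the right we use $e^{\langle\ln|UV|\rangle}\le e^{\langle\ln S\rangle}\langle|UV|/S\rangle$. After squaring,

$$
\Gamma e^{-4\kappa T}\le4e^{\langle\ln N(1+N)\rangle}\le8y(1+4y),\qquad
\Gamma=\frac{(\kappa-k_-)(k_+-\kappa)}{(\kappa+k_-)(k_++\kappa)}<1. \tag{25}
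$$

If $y<1/12$, the right side is less than $12y$. If $y\ge1/12$, the left side is less than $12y$ because $\Gamma<1$. We arrive at our third main result: *every motion that takes the separation from $l_i$ to $l_f$ in time $T$ creates at least*

$$
\boxed{\ \mathcal N\ \ge\ \frac{\kappa^2}{12}\,
\frac{(\kappa-k_-)(k_+-\kappa)}{(\kappa+k_-)(k_++\kappa)}\;e^{-4\kappa T}\ } \tag{26}
$$

*particles per unit area, for every $\kappa\in(k_-,k_+)$.* For photons the bound holds already for the TE polarization. At large $T$, the choice $\kappa=k_-+1/(4T)$ gives $\mathcal N\ge\mathrm{const}\cdot T^{-1}e^{-4k_-T}$.

## VI. Discussion

The uniformly contracting cavity remains exactly soluble in three dimensions. The stable particle states used in Ref. [7] are not needed. It is enough that the front emitted at the start undergoes finitely many reflections, and that each round trip acts on the field as a Lorentz boost.

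The complete destructive interference found in Ref. [7] does not survive, and neither do the single-moving-mirror shortcuts of Ref. [8]. They correspond to the single value $m=0$ in the exceptional set (23). Our argument is related in spirit to the classical fact that a nonzero potential of compact support cannot be reflectionless. Here, however, infinitely many modes are coupled, and the domain itself depends on time. There is no conflict with the unexciting backgrounds of Ref. [11], which last for an infinite time.

Equation (26) can be read as a speed limit. Keeping the density of created particles below $\mathcal N_0$ requires

$$
T\ge\frac1{4\kappa}\ln\frac{\kappa^2\Gamma}{12\,\mathcal N_0}.
$$

This diverges as $\mathcal N_0\to0$. In one dimension, by contrast, a perfect shortcut takes only the time $l_i+l_f$ [8].

We have not shown that the exponent in (26) is optimal. Nor does (23) exclude a motion designed to leave one selected transverse mode unexcited. All results refer to ideal mirrors. Equations (23) and (26) hold for arbitrarily smooth trajectories, so they are not artifacts of instantaneous acceleration.

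## Appendix A: Limits of Eq. (17)

Let $m$ be fixed, and let $n$ and $n'$ be large and comparable. For $Z^\pm>0$ and large real $|\lambda|$, Eqs. (10) and (11) give

$$
E_\lambda=\frac{\beta Z^+}\lambda+O(\lambda^{-2}),\qquad
E_{z/\lambda}=e_{z/\lambda}-J_0(m\sigma)-\frac{\beta Z^-}\lambda+O(\lambda^{-2}),
$$

where $\beta=-imJ_1(m\sigma)/\sigma$. From now on put $\nu=\Omega+q$, $\lambda=\omega+k$, and

$$
s_j=\frac{\nu}{\nu+d^{\,j}\lambda},\qquad \xi_j=e_{\omega-k}(Z_j),\qquad \eta_j=e_{-d^{j}(\Omega-q)}(Z_j).
$$

From (16) and $e^{2ikl_i}=e^{2iql_f}=1$ we have

$$
e_{(\omega-k)/d}(Z_j)=\xi_{j+1},\qquad e_{-d^j(\Omega-q)}(Z_{j+1})=\eta_j .
$$

Consider $\epsilon\epsilon'\mathcal K$ in (17) at $Z=Z_{j+b}$ with $j+b\le K$; the other terms vanish. We omit errors $O(n^{-2})$, and also terms independent of $a$, which cancel in the sum. What remains is

$$
\begin{array}{ll}
(\epsilon,\epsilon')=(+,+)\ \text{and}\ (-,+):&\quad \beta Z^+d^{a}/\lambda\quad\text{each},\\[2pt]
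(\epsilon,\epsilon')=(+,-):&\quad -\xi_{j+a+b}+\beta Z^-d^{-a}/\lambda,\\[2pt]
(\epsilon,\epsilon')=(-,-):&\quad (1-2s_{j+a})(\xi_{j+a+b}-\eta_j)+\beta Z^-d^{-a}/\lambda .
\end{array}
$$

The terms containing $\beta$ add up to $2\beta(d^aZ^++d^{-a}Z^-)/\lambda$. Their alternating sum over $j$ and $b$ telescopes to the value at $Z_0$. Since $Z_0^-=dZ_0^+$, this value is the same for $a=0$ and $a=1$, and it cancels.

The remaining terms also telescope:

$$
\sum_{j+b\le K}\sum_a(-1)^{a+b}s_{j+a}(\xi_{j+a+b}-\eta_j)
=s_0(\xi_0-\xi_1)+(s_K-s_{K+1})(\xi_{K+1}-\eta_K).
$$

This sum enters $I$ with the factor $-(-1)^{n+n'}/2$. The first term of (17) is the same factor times $q(\xi_1-\xi_0)/(\Omega+\omega)$, and $q/(\Omega+\omega)=s_0+O(n^{-2})$. Therefore

$$
I=\frac{(-1)^{n+n'}}2\,
\frac{(d-1)\,d^Kkq}{(q+d^Kk)(q+d^{K+1}k)}\,(\eta_K-\xi_{K+1})+O(n^{-2}). \tag{A1}
$$

The same calculation applies for fixed $n,n'$ and $m\to0$, with all errors $O(m^2)$. In that limit

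$$
\eta_K\to e^{2\pi in\frac{d^\vartheta-1}{d-1}},\qquad
\xi_{K+1}\to e^{2\pi in'\frac{d^{1-\vartheta}-1}{d-1}},
$$

and (14) gives (18). At fixed $m$, the two phases differ from these values by $O(1/n)$. This proves $V=V^{(0)}+O(n^{-2})$.

For $\vartheta=1$ we have $Z_{K+1}=(0,\,hd(1-\rho^2))$, and hence

$$
\eta_K-\xi_{K+1}=\frac{im^2hd(1-\rho^2)}4\left(\frac{d^K}q+\frac1k\right)+O(n^{-2}).
$$

In this case $q+d^{K+1}k=\pi(n+n')/l_f$. Substitution in (A1) and (14) yields (19).

## Appendix B: A mode that is never mixed requires a static mirror

Suppose that the $n$th row of (3) contains a single nonzero block, with $k=q$, $A=D$ and $C=-\omega^2B$ for all $z$. We show that $l(t)$ is constant.

Regard $\omega$ as an independent complex variable, with $z=\omega^2-k^2$, and let $w=e^{-i\omega t}\sin kx$. By conservation of the Wronskian, the blocks of the inverse of (3) are $\begin{pmatrix}D&-B\\-C&A\end{pmatrix}$. The solution equal to $w$ for $t\ge T$ is therefore equal to $H(\omega)w$ for $t\le0$, where

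$$
H(\omega)=(A+i\omega B)e^{-i\omega T}.
$$

The function $H$ is entire and of exponential type. It has no zeros, because a solution that vanishes in the past vanishes identically. By Hadamard's theorem, $H=e^{c_0+c_1\omega}$. Let $\phi_\omega$ be the solution equal to $w$ for $t\le0$, so that $\phi_\omega=w/H$ for $t\ge T$.

We first show that $H=1$. Choose $x_0>0$ with $3x_0<\min l$ and $\sin kx_0\ne0$. Take a smooth function $\chi(t,x)$ that equals $1$ if $t\le-T$ or $x\le2x_0$, and equals $0$ if $t\ge0$ and $x\ge3x_0$. Then $\chi w$ satisfies both boundary conditions at all times, and

$$
\phi_\omega=\chi w-G_z*f,\qquad f=(\partial_t^2-\partial_x^2+z)(\chi w).
$$

Set $\omega=i\zeta$ with $\zeta>0$. The source $f(s,y)$ is supported in $s\ge-T$, $y\ge2x_0$, and is bounded by $\mathrm{const}\,(1+\zeta)e^{\zeta s}$. The proper time from any contributing source point to $(T,x_0)$ is at most $T-s-x_0^2/4T$. Since $|z|^{1/2}\le\zeta+k$, Eq. (6) gives

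$$
e^{-\zeta T}\phi_{i\zeta}(T,x_0)=\sin kx_0+O\!\left(\zeta e^{-\zeta x_0^2/4T}\right),\qquad \zeta\to\infty .
$$

Thus $H(i\zeta)\to1$. For a function of the form $e^{c_0+c_1\omega}$, this forces $H\equiv1$.

Next fix a point of the cavity with $0\le t\le T$, and consider the entire function $p(\omega)=e^{i\omega t}\phi_\omega(t,x)$. For $\operatorname{Im}\omega\ge0$, apply (7) forward from $t=0$. For $\operatorname{Im}\omega\le0$, apply it backward from $t=T$, where we now know that $\phi_\omega=w$. Together these estimates give

$$
|p(\omega)|\le\mathrm{const}\,(1+|\omega|)\,e^{T(|\omega|-|\operatorname{Im}\omega|)}.
$$

On the rays $\arg\omega=\pm(\pi/2-\delta)$, the exponent equals $T\tan(\delta/2)\operatorname{Re}\omega$. Hence the function

$$
\frac{p(\omega)\,e^{-T\omega\tan(\delta/2)}}{1+\omega}
$$

is bounded on these rays by a constant independent of $\delta$. The sector between the rays has opening less than $\pi$, so the Phragmén–Lindelöf theorem extends the bound to its interior. Letting $\delta\to0$ gives $|p|\le\mathrm{const}\,(1+|\omega|)$ in the right half-plane. The left half-plane is treated in the same way. By Liouville's theorem,

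$$
\phi_\omega=e^{-i\omega t}\left[p_0(t,x)+\omega p_1(t,x)\right].
$$

The functions $p_0$ and $p_1$ are continuous and vanish on the mirrors. For $t\le0$ they equal $\sin kx$ and $0$, respectively. Equation (1) becomes

$$
(\partial_t^2-2i\omega\partial_t-\partial_x^2-k^2)(p_0+\omega p_1)=0 .
$$

The coefficient of $\omega^2$ gives $\partial_tp_1=0$. A line of constant $x$, followed backward in time, reaches either $t=0$ or the moving mirror. Hence $p_1\equiv0$.

The remaining coefficients give $\partial_tp_0=0$ and $(\partial_x^2+k^2)p_0=0$. The first equation shows that $p_0=\sin kx$ for $x<\min l$. The second extends this equality to the whole interval $0<x<l(t)$. The boundary condition now reads $\sin kl(t)=0$ for all $t$. Since $l(t)$ is continuous, it is constant.
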